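# Quivers with additive labelings: a short proof of the classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galashin and Pylyavskyy sorted the bipartite recurrent quivers with an additive labeling into 40 infinite families and 13 exceptional quivers. We give a short, self-contained proof of their theorem. Its main step is to find the matrices that can join two affine Dynkin diagrams. We show that such a matrix is determined by the images of at most four vertices, or by a wave equation, and that in index two it is an orbifold projection.

## Introduction

A bipartite quiver determines a recurrence, its *$T$-system*:
$$T_v(t+1)T_v(t-1)=\prod_{u\to v}T_u(t)+\prod_{v\to w}T_w(t).$$
For *recurrent* quivers this is a sequence of cluster mutations [FZ]. Keller [K] proved periodicity for tensor products of finite Dynkin diagrams. Galashin and Pylyavskyy [GP1] showed that it holds exactly for the commuting pairs of finite $ADE$ Cartan matrices, which Stembridge [S] had classified. Chin [C] has extended this beyond the simply laced case. In [GP2] one matrix of the pair is affine. The main theorem of [GP3] lists the pairs in which both are affine, that is, the recurrent quivers with an additive labeling.

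The proof in [GP3], the only one we know of, cuts the quiver into affine diagrams and shows that these are arranged along another affine diagram. The hard part is to find the *bindings*, the ways of joining two pieces. This is done by counting two-colored paths for one pair of Dynkin types after another, first in [GP2, Part 2] and then in [GP3, §7].

We keep the first step and replace both path-counting analyses by three observations.

1. A binding of index two can be reconstructed from an involution (Lemma 4.1).
2. A binding between equal cycles solves a wave equation, so it is a sum of symmetries (Lemma 4.2).
3. A binding is a module map, and an affine diagram is generated by its vertices of mark 1 (Lemma 2.1). A tree has at most four such vertices.

We use no result of [GP1, GP2, GP3] or [S]. The classification needs only the list of affine Dynkin diagrams, the Perron–Frobenius theorem and Cauchy interlacing.

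Several ideas are borrowed. Bigraphs and twists are from [S]. From [GP3] we take the list and its numbering, the Cartan matrix of a bigraph, identity (4.1), toric and path bigraphs, and the comparison of marks in §7.2. The minimal-distance argument in Lemma 4.3 appears there for type $\hat D$. The involution of Lemma 4.1 also appears there, but it is read off from the classification in [GP2]; we argue in the opposite direction. Orbifolds of Dynkin diagrams come from lattice models [FG]. The relation $M^TM=1+\alpha$ and the comparison of spectra of intertwined diagrams occur in Pearce–Zhou [PZ].

## 1. Main results

**Definition 1.1.** A *bigraph* $G$ consists of a red and a blue multigraph on one finite vertex set, with no two vertices joined in both colors. We assume that their union is connected and bipartite, and write $\epsilon_v\in\{0,1\}$ for the *parity* of a vertex. The red and blue adjacency matrices are $A$ and $B$. Exchanging the colors gives the *dual* $G^*$.

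Direct the red edges from parity 0 to parity 1 and the blue edges the other way. This identifies bigraphs with bipartite quivers, and the quiver is *recurrent* when $AB=BA$. A positive vector $\nu$ is an *additive labeling* if $A\nu=B\nu=2\nu$. It is *weakly subadditive* if $A\nu\le2\nu$ and $B\nu\le2\nu$. We call $G$ an *affine $\boxtimes$ affine $ADE$ bigraph* if $AB=BA$ and all red and all blue components are affine $ADE$ diagrams.

Start the $T$-system of a recurrent quiver from $T_v(\epsilon_v)=x_v$. Its values are Laurent polynomials [FZ]. The *algebraic entropy is zero* if their top degrees in each variable grow subexponentially. The following result motivates the classification.

**Theorem 1.2** ([GP3, Theorem 1.5]). *A bipartite recurrent quiver with zero algebraic entropy has a weakly subadditive labeling.*

Our subject is the main theorem of [GP3]. A family of bigraphs is *self-dual* if it is closed under $G\mapsto G^*$.

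**Theorem 1.3** ([GP3, Theorem 6.1]). *The list in Section 6 consists of affine $\boxtimes$ affine $ADE$ bigraphs. If $G$ is any such bigraph, then up to isomorphism one of the following holds.*

- *$G$ and $G^*$ each occur once in the list, in the same self-dual family.*
- *Exactly one member of the list is isomorphic to $G$ or to $G^*$.*

## 2. Preliminaries

### 2.1. Bigraphs

Suppose $AB=BA$. The Perron–Frobenius eigenvalue of $A+B$ is simple, so its positive eigenvector $\nu$ satisfies $A\nu=\mu_A\nu$ and $B\nu=\mu_B\nu$. A connected loopless multigraph is an affine $ADE$ diagram if and only if it has a positive eigenvector with eigenvalue 2 [V]. So the affine $\boxtimes$ affine $ADE$ bigraphs are exactly the recurrent ones with an additive labeling.

### 2.2. Affine $ADE$ diagrams

A *diagram* $X$ will mean a bipartite affine $ADE$ diagram. We write $A$ for its adjacency matrix and regard its vertices as a basis of $\mathbb Z^X$. The *marks* are the entries of the primitive positive vector $\mathbf v_X$ with $A\mathbf v_X=2\mathbf v_X$. The sum of their squares is denoted $|X|$. The diagrams are as follows.

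- $\mathsf A_k=\hat A_{2k-1}$ ($k\ge1$) is the cycle with vertices $e_j$, $j\in\mathbb Z/2k$. All marks are 1, and $|\mathsf A_k|=2k$.
- $\mathsf D_k=\hat D_{k+2}$ ($k\ge2$) is a path $e_1,\dots,e_{k-1}$ of mark 2, with leaves $e_0^\pm$ and $e_k^\pm$ of mark 1 at its ends. Here $|\mathsf D_k|=4k$. We write $\mathsf D_1$ for $\mathsf A_2$, labeled so that each $e_0^\pm$ is adjacent to each $e_1^\pm$.
- $\mathsf E_6$ has a branch vertex $o$ of mark 3 and arms $s_i,t_i$ of marks $1,2$, for $i=1,2,3$. Here $|\mathsf E_6|=24$.
- $\mathsf E_7$ has a branch vertex $o$ of mark 4, arms $s,t,u$ and $s',t',u'$ of marks $1,2,3$, and a leaf $w$ of mark 2. Here $|\mathsf E_7|=48$.
- $\mathsf E_8$ has a branch vertex $o$ of mark 6 and arms of marks $(1,2,3,4,5)$, $(2,4)$ and $(3)$. Here $|\mathsf E_8|=120$.

In $\mathsf D_k$ put $e_0=e_0^++e_0^-$ and $e_k=e_k^++e_k^-$, and extend by $e_{-j}=e_j=e_{j+2k}$. Then in both $\mathsf A_k$ and $\mathsf D_k$,
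$$Ae_j=e_{j-1}+e_{j+1}\qquad(j\in\mathbb Z).\tag{2.1}$$

A vertex of mark 1 is *special*. The automorphism group is transitive on special vertices. Two distinct vertices with the same neighbors are *twins*. Up to automorphisms, the only twins are $e_0^\pm$ in $\mathsf D_k$, $k\ge1$.

**Lemma 2.1.** *The special vertices generate $\mathbb Z^X$ as a $\mathbb Z[A]$-module.*

*Proof.* In a cycle every vertex is special, and for $\mathsf D_k$ we use (2.1). In type $\mathsf E$, a special leaf generates its whole arm and $o$. This finishes $\mathsf E_6$, and in $\mathsf E_7$ we have $w=Ao-u-u'$. In $\mathsf E_8$, the vector $Ao$ yields the sum of the two missing neighbors of $o$. Applying $A$ to this sum yields the leaf of mark 2, hence its neighbor, and hence the last vertex. ∎

We name the automorphisms as follows.

- $\mathsf A_k$ has rotations $\rho^c:e_j\mapsto e_{j+c}$, including $h=\rho^k$. For $k\ge2$ it has reflections $\eta_c:e_j\mapsto e_{2c-j}$, $c\in\frac12\mathbb Z$, each conjugate to $\eta_0$ or $\eta_{1/2}$.
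- In $\mathsf D_k$, let $\sigma$ swap $e_0^\pm$, let $\sigma'$ swap $e_k^\pm$, and let $\tau$ be the flip $e_0^\pm\leftrightarrow e_k^\pm$. Put $z=\sigma\sigma'$ and $\tau'=z\tau$. For $k\ge3$ the nontrivial conjugacy classes are $\{\sigma,\sigma'\}$, $\{z\}$, $\{\tau,\tau'\}$ and $\{\sigma\tau,\tau\sigma\}$. The last two preserve parity only for even $k$.
- The group of $\mathsf D_2$ is $S_4$, with $\sigma=(12)$ and $\sigma'=(34)$. The groups of $\mathsf E_6,\mathsf E_7,\mathsf E_8$ are $S_3$, $\{1,\theta\}$ and $\{1\}$.

### 2.3. Generalized Cartan matrices

A *shape* is an irreducible matrix $C=(c_{ij})$ of nonnegative integers such that $c_{ij}=0\Leftrightarrow c_{ji}=0$ and $C\delta=2\delta$ for some $\delta>0$. We draw it with $c_{ii}$ loops at node $i$. An edge $ij$ is *simple, double, triple* or *quadruple* if one of $c_{ij},c_{ji}$ is 1 and the other is $1,2,3$ or $4$. By [Kac, Theorems 4.3 and 4.8], the loopless shapes are the affine Dynkin diagrams in Kac's Tables Aff 1–3.

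**Lemma 2.2.** *Every shape is exactly one of the following.*

- (a) *A cycle of at least three simple edges, or one node with two loops.*
- (b) *$E_6^{(1)}$, $E_7^{(1)}$ or $E_8^{(1)}$.*
- (c) *A chain, meaning a path of simple edges (possibly one node) with a cap at each end. A cap is a pendant double edge, a fork of two pendant simple edges, or a loop. One node with two loops is counted in (a).*
- (d) *A path with one multiple edge. It splits the nodes as $3+2$ if double, $2+1$ if triple, and $1+1$ if quadruple.*
- (e) *Two nodes with $c_{12}=c_{21}=2$.*

*Proof.* Without loops, this is a regrouping of Kac's tables. Otherwise replace each loop at a node $i$ by a fork whose new nodes have weight $\delta_i/2$. This preserves $C\delta=2\delta$. In Kac's tables, forks occur only as caps of chains. ∎

## 3. Algebraic entropy

For completeness we give the eigenvector argument of [GP3].

*Proof of Theorem 1.2.* If $\nu$ is not weakly subadditive, then $\max(\mu_A,\mu_B)=\zeta+\zeta^{-1}$ with $\zeta>1$. Substitute $x_v=q^{\zeta^{\epsilon_v}\nu(v)}$ and let $q\to\infty$. The recurrence is subtraction-free, and $(\zeta+\zeta^{-1})\zeta^t-\zeta^{t-1}=\zeta^{t+1}$. By induction, $T_v(t)$ has order $q^{\zeta^t\nu(v)}$. Therefore
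$$\zeta^t\nu(v)\le\sum_u\zeta^{\epsilon_u}\nu(u)\deg_{x_u}T_v(t),$$
and some degree grows exponentially along a subsequence. ∎

## 4. The structure of bindings

A *binding* from $X$ to $Y$ is a nonzero matrix $M:\mathbb Z^X\to\mathbb Z^Y$ of nonnegative integers that satisfies $MA=AM$ and maps each parity class into a parity class. We view it as a set of blue edges between $X$ and $Y$. By Lemma 2.1, it is determined by the images of the special vertices.

Since $M$ and $M^T$ preserve 2-eigenvectors, there are positive integers $a,b$ with
$$M^T\mathbf v_Y=a\mathbf v_X,\qquad M\mathbf v_X=b\mathbf v_Y,\qquad a|X|=b|Y|.\tag{4.1}$$
The last identity comes from computing $\mathbf v_Y^TM\mathbf v_X$ in two ways. Every blue component of $M$ has spectral radius $\sqrt{ab}$. In particular, $M$ is an isomorphism if $ab=1$.

If $a=1$, we call $M$ a *restriction of index $b$* and write $X\to Y$. A restriction sends special vertices to special vertices. The name refers to the McKay correspondence, which we will not need.

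### 4.1. Index two

**Lemma 4.1.** *Let $\alpha$ be a parity-preserving automorphism of $X$ with $\alpha^2=1$. If $\alpha=1$, assume that $X$ is a cycle. There is a binding $M$ from $X$ to a diagram $X/\!/\alpha$ with $M^TM=1+\alpha$, and it is unique up to isomorphism of the target. These are exactly the bindings with $ab=2$.*

*Proof.* Let $M$ be a binding from $X$ to $Y$ with $ab=2$. Its blue components have spectral radius $\sqrt2$, so they are paths on three vertices. Let $\alpha$ swap the ends of each path whose ends lie in $X$, and fix the other vertices of $X$. Then $M^TM=1+\alpha$. So $\alpha$ commutes with $A$ and is an automorphism.

The set $Y$ has one vertex for each two-element orbit of $\alpha$ and a pair of vertices for each fixed point. Thus $\alpha$ determines $M$. The equation $AM=MA$ determines the neighbors of the vertices of the first kind. For the remaining edges, it says exactly that the pairs form a double cover of the fixed subgraph $X^\alpha$.

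If $\alpha\ne1$, then $X^\alpha$ is a forest, so this cover is trivial. If $\alpha=1$, then $Y$ is a connected double cover of $X$. This exists only when $X$ is a cycle, and then it is unique.

Conversely, for any $\alpha$ as in the statement, this recipe gives a connected bipartite graph $Y$ with $AM=MA$. It is affine because $M\mathbf v_X$ is a positive 2-eigenvector. ∎

The recipe gives the following orbifolds, with $\alpha$ taken up to conjugacy.

| $X$ | $\alpha$ | $X/\!/\alpha$ |
|---|---|---|
| $\mathsf A_k$ | $1$; $\ \eta_0$ ($k\ge2$); $\ h$ ($k$ even) | $\mathsf A_{2k}$; $\ \mathsf D_k$; $\ \mathsf A_{k/2}$ |
| $\mathsf D_k$, $k\ge2$ | $\sigma$; $\ z$; $\ \tau$ ($k\ge4$ even) | $\mathsf D_{2k}$; $\ \mathsf A_k$; $\ \mathsf D_{k/2}$ |
| $\mathsf E_6$ | $(12)$ | $\mathsf E_7$ |
| $\mathsf E_7$ | $\theta$ | $\mathsf E_6$ |

So the restrictions of index 2 are $\mathsf A_{2k}\to\mathsf A_k$ for $k\ge1$, $\mathsf D_n\to\mathsf A_n$ and $\mathsf D_{2n}\to\mathsf D_n$ for $n\ge2$, and $\mathsf E_7\to\mathsf E_6$. Each is unique up to automorphisms.

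### 4.2. Cycles and self bindings

**Lemma 4.2.** *Every binding from $\mathsf A_k$ to itself is a sum of automorphisms.*

*Proof.* After a rotation, we may assume that $M$ preserves parity. For integers $x\equiv y\pmod2$, let $m(x,y)$ be the coefficient of $e_y$ in $Me_x$. The relation $MA=AM$ is the wave equation
$$m(x+1,y)+m(x-1,y)=m(x,y+1)+m(x,y-1).$$
Hence $m(x,y)=f(x+y)+g(x-y)$ for some $f,g:2\mathbb Z\to\mathbb Z$.

The two arguments vary independently. So $f$ and $g$ are bounded, and moving a constant from one to the other makes both nonnegative. Periodicity in $x$ shows that $f(u+2k)-f(u)$ is constant, hence zero, and likewise for $g$. Thus $M$ is the sum of the maps $e_x\mapsto e_{u-x}$ and $e_x\mapsto e_{x-u}$ with multiplicities $f(u)$ and $g(u)$. ∎

**Lemma 4.3.** *Let $M$ be a symmetric, parity-reversing binding from $X$ to itself with $a\le2$, sharing no edge with $X$. Then $X=\mathsf A_k$. Either $M=h$ with $k\ge3$ odd, or $M=\rho^c+\rho^{-c}$ with $c$ odd.*

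*Proof.* Suppose $X$ is a tree. Choose a blue edge $xy$ whose ends are at minimal red distance, which is at least 3. Let $x'$ follow $x$ on the red path to $y$. Since $AM=MA$, there is a blue edge $x'y'$ with $y'$ adjacent to $y$. By minimality, $y'$ prolongs the path, so $x'y'$ is again minimal. Repeating this gives an infinite non-backtracking walk in a finite tree, which is impossible.

So $X$ is a cycle and Lemma 4.2 applies. A parity-reversing reflection swaps two adjacent vertices, so $M$ is a sum of one or two odd rotations. The symmetry of $M$ leaves the stated cases. ∎

### 4.3. Indices three and four

**Proposition 4.4.** *Up to automorphisms of source and target, the restrictions of index $b\in\{3,4\}$ are the following, where $k\ge1$.*

1. *$\mathsf A_{bk}\to\mathsf A_k$, with $e_j\mapsto e_j$.*
2. *$\mathsf D_{bk}\to\mathsf D_k$, with $e_j\mapsto e_j$. The two leaves at each end have distinct images.*
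3. *$\mathsf D_{2k}\to\mathsf A_k$, with $e_j\mapsto e_j+e_{-j}$. The two leaves at each end have equal images.*
4. *Four exceptional maps, given by these images:*

| | $s_i$ | $t_i$ | $o$ |
|---|---|---|---|
| $\mathsf E_6\to\mathsf D_2$ | $e_0^+$ | $e_1$ | $e_0^-+e_2$ |
| $\mathsf E_6\to\mathsf A_3$ | $e_{2i}$ | $e_{2i-1}+e_{2i+1}$ | $e_0+e_2+e_4$ |

| | $s,\ t,\ u$ | $o$ | $s',\ t',\ u'$ | $w$ |
|---|---|---|---|---|
| $\mathsf E_7\to\mathsf D_4$ | $e_0^+,\ e_1,\ e_0^-+e_2$ | $e_1+e_3$ | $e_4^+,\ e_3,\ e_4^-+e_2$ | $e_0^++e_4^+$ |
| $\mathsf E_7\to\mathsf D_3$ | $e_0^+,\ e_1,\ e_0^-+e_2$ | $e_1+e_3$ | $e_0^-,\ e_1,\ e_0^++e_2$ | $e_2$ |

Although $\mathsf D_1\cong\mathsf A_2$, the restrictions $\mathsf D_4\to\mathsf D_1$ and $\mathsf D_4\to\mathsf A_2$ are different. They have two and three blue components, respectively.

*Proof.* All these maps commute with $A$ by (2.1). Now let $M:X\to Y$ be a restriction of index 3 or 4.

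*$X$ is a cycle.* Then $M$ maps vertices to special vertices. It is onto by (4.1), so $Y$ is a cycle. We can arrange that $Me_0=e_0$ and $Me_1=e_1$, and then (2.1) gives case 1.

*$X=\mathsf D_m$ with $m\ge2$.* The two leaves at either end have images that are equal or twins. Suppose that at one end they are twins. We can then arrange that $Y=\mathsf D_k$ and $Me_0^\pm=e_0^\pm$, so $Me_j=e_j$ for all $j$. Since $Me_m$ is a sum of two special vertices, $k$ divides $m$. This is case 2, up to $\sigma'$.

Otherwise the images are equal at both ends, say $Me_0^\pm=y$. Then $Me_2=(A^2-2)y$ is nonnegative, so $y$ is not a leaf. Hence $Y=\mathsf A_k$, and we may take $y=e_0$. Now $Me_j=e_j+e_{-j}$, and the other end forces $e_m=e_{-m}$. So $k$ divides $m$ and $b=2m/k$ is even. This is case 3.

*$X$ has type $\mathsf E$.* No ratio of $24,48,120$ is 3 or 4, so $Y$ is $\mathsf A_k$ or $\mathsf D_k$. Arrange that a special vertex maps to $e_0$ or $e_0^+$. Multiplying the marks of $Y$ in position $j$ by $\cos(\pi j/k)$ gives an eigenvector with eigenvalue $2\cos(\pi/k)$. Its image under $M^T$ is nonzero at that special vertex, so $2\cos(\pi/k)$ is an eigenvalue of $X$.

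Deleting $o$ from $\mathsf E_6,\mathsf E_7,\mathsf E_8$ leaves paths with at most $2,3,5$ vertices. By interlacing, $k\le3,4,6$, respectively. Together with $|X|=b|Y|$, this leaves only the four pairs in case 4. It remains to locate the special vertices.

For $\mathsf E_6$ we have $Mo=(A^2-1)Ms_i$ for each $i$. In $\mathsf D_2$, the operator $A^2-1$ sends a leaf to the sum of the other three, so the $Ms_i$ coincide. In $\mathsf A_3$, it gives $Mo=e_0+e_2+e_4$. Then $M\mathbf v_X=4\mathbf v_Y$ shows that the $Ms_i$ are $e_0,e_2,e_4$ in some order.

For $\mathsf E_7$, take $Ms=e_0^+$. This determines $Mt,Mu,Mo$ as in the table, and
$$Mu'+Mw=AMo-Mu=e_0^++e_2+e_4.$$
The vector $Mu'=(A^2-1)Ms'$ contains the twin of $Ms'$. In $\mathsf D_3$, where $e_4=e_2$, this forces $Ms'=e_0^-$. In $\mathsf D_4$, that choice would give $Mw=e_4$ and $AMw=2e_3\ne Mo$. So there $Ms'=e_4^+$, up to $\sigma'$. ∎

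### 4.4. The shape of a bigraph

Let $G$ be affine $\boxtimes$ affine, with red components $X_i$. The equation $AB=BA$ says that each nonzero block $B_{ij}$ of $B$ is a binding from $X_j$ to $X_i$. Define $c_{ij}$ by $B_{ij}\mathbf v_{X_j}=c_{ij}\mathbf v_{X_i}$. The additive labeling restricts to a multiple $\delta_i\mathbf v_{X_i}$ on each $X_i$, and $B\nu=2\nu$ becomes $C\delta=2\delta$.

Thus $C$ is a shape, which we call the *shape of $G$*. Labeling node $i$ by $X_i$ gives the *description* of $G$. Conversely, a bigraph made by joining diagrams by bindings along a shape is affine $\boxtimes$ affine, since the vectors $\delta_i\mathbf v_{X_i}$ form an additive labeling. This applies to all the constructions below.

## 5. Constructions of affine $\boxtimes$ affine bigraphs

### 5.1. Tensor products, twists and a single multiple edge

The *tensor product* $X\otimes Y$ has a red copy of $X$ for each vertex of $Y$. Copies are joined by the identity along the edges of $Y$. Its dual is $Y\otimes X$.

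The *twist* $X\times X$ consists of two copies of $X$ joined by $M=A$. Exchanging the two copies of each odd vertex shows that it is self-dual.

Let $\pi$ swap the two vertices of mark 2 and the two vertices of mark 3 in $\mathsf E_8$. A direct check shows that $\pi A\pi$ commutes with $A$. Joining two copies of $\mathsf E_8$ by $\pi A\pi$ gives a bigraph $\mathcal E$ with two blue components $\mathsf E_8$.

For a restriction $X\to Y$, let $X^i\to Y^j$ denote a row of $i$ copies of $X$ followed by $j$ copies of $Y$. Adjacent copies of the same diagram are joined by the identity, and the last $X$ is joined to the first $Y$ by the restriction. We allow the pairs $(i,j)$ that give shape (d). Automorphisms extend along identity bindings, so this bigraph depends only on the restriction up to automorphisms.

### 5.2. Toric bigraphs

For $\eta\in\operatorname{Aut}X$, let $\mathcal T(X,\eta,n)$ have vertex set $X\times\mathbb Z$ modulo $(x,i+n)=(\eta x,i)$. Each level is a red copy of $X$, and blue edges join $(x,i)$ to $(x,i+1)$. For this to be bipartite, $\eta$ must preserve parity if $n$ is even and reverse it if $n$ is odd. By Lemma 4.3, $n=1$ is possible only for rotations of cycles.

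**Lemma 5.1.** *Toric bigraphs are classified by $X$, $n$, and the class of $\eta$ up to conjugation and inversion.*

*Proof.* Conjugating or inverting $\eta$ only relabels the vertices. Conversely, $B=S+S^{-1}$, where $S$ is the shift of levels. So $S^n+S^{-n}$ is a universal polynomial in $B$, and it acts on each level as $\eta+\eta^{-1}$. In each group of §2.2, the matrix $\eta+\eta^{-1}$ determines $\{\eta,\eta^{-1}\}$. ∎

### 5.3. Path bigraphs

For $n\ge2$, let $\mathcal P(X,\alpha,\beta,n)$ be a row of $n-1$ copies of $X$ joined by the identity, with *caps* $\alpha$ and $\beta$ on its end copies. There are three kinds of cap.

- An automorphism $\alpha$ as in Lemma 4.1 attaches $X/\!/\alpha$.
- A *fork* attaches two more copies of $X$ by the identity.
- A *loop*, allowed for $X=\mathsf A_k$ with $k\ge3$ odd, joins opposite vertices of the end copy. For two loops we require $n\ge3$.

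**Lemma 5.2.** *Path bigraphs are classified by $X$, $n$, and the unordered pair of caps up to simultaneous conjugation.*

*Proof.* An isomorphism preserves or reverses the row. It acts on all copies by a single automorphism of $X$, which must conjugate the caps. The converse follows from the uniqueness in Lemma 4.1. ∎

The next lemma computes duals. In it, a fork acts on $X$ as 1 and a loop acts as $h$. We let $n'$ be $n$ minus half the number of loops.

**Lemma 5.3.** *The blue components of $\mathcal T(X,\eta,n)$ correspond to the orbits $O$ of $\langle\eta\rangle$ on $X$, and are cycles of length $n|O|$.*

*The blue components of $\mathcal P(X,\alpha,\beta,n)$ correspond to the orbits $O$ of $\langle\alpha,\beta\rangle$. The component is $\mathsf D_{n'|O|}$ if $\alpha$ or $\beta$ fixes a vertex of $O$, and is a cycle of length $n'|O|$ otherwise.*

*In both cases, red edges join two blue components, or one to itself, exactly when $X$ has an edge between the corresponding orbits.*

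*Proof.* The toric case is immediate. In the path case, a blue path with $n-1$ vertices lies over each vertex of $X$. A cap attaches two leaves to each path that it fixes. It connects two paths that it swaps, directly for a loop and through one new vertex otherwise. Counting vertices gives the types. Every red edge lies over an edge of $X$, which gives the last claim. ∎

By (4.1) and Lemma 2.2, these data also determine the edge multiplicities, and hence the description of the dual.

### 5.4. Quotients of the grid

Color the horizontal edges of $\mathbb Z^2$ red and the vertical edges blue. For $r,d,n\ge1$ and $0\le p\le r/2$ with $\gcd(p,r)=1$, put
$$L=L(r,p;d,n)=\mathbb Z(rd,0)+\mathbb Z(pd,n).$$
Choose $0\le q\le r/2$ with $pq\equiv\pm1\pmod r$. The lattice $L$ is also generated by $(0,rn)$ and $(d,\pm qn)$. So exchanging the colors replaces $(r,p;d,n)$ by $(r,q;n,d)$, up to a reflection.

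If $rd$ and $pd+n$ are even, then $\mathbb Z^2/L$ is $\mathcal T(\mathsf A_{rd/2},\rho^{pd},n)$. Up to inversion, every rotation has this form for a unique $(r,p,d)$. The two colors share an edge only when $p=d=n=1$. For $p=1$ and $d=n=2$ we get the twist $\mathsf A_r\times\mathsf A_r$.

Now assume instead that $rd\ge2$ and $rn\ge2$. Divide $\mathbb Z^2/2L$ by $x\mapsto-x$. Replace each of the four fixed vertices, no two of which are adjacent, by a pair of twins. Call the result $\mathcal K(r,p;d,n)$. The construction treats the colors alike, so
$$\mathcal K(r,p;d,n)^*\cong\mathcal K(r,q;n,d).\tag{5.1}$$
Reading off the rows $0,\dots,n$ shows that for $n\ge2$ this is $\mathcal P(\mathsf A_{rd},\eta_0,\eta_{pd},n)$. For $n=1$ it is a *pseudo twist*: two copies of $\mathsf D_k$, with $k=rd$, joined by the binding
$$Me_0^\pm=e_c,\qquad Me_j=e_{c+j}+e_{c-j},\qquad Me_k^\pm=e_{k-c},\qquad\text{where }c=pd.\tag{5.2}$$
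For $c=1$ this is the twist.

## 6. The classification

The list is the column headed $G$, numbered as in [GP3]. Unless stated otherwise, $k\ge1$, $m,n\ge2$, and $r,p,q$ are as in §5.4.

Self-dual families are marked SD. If no formula follows the mark, the dual is obtained by exchanging $m$ and $n$, or is $G$ itself when these parameters are absent. The symbol $X\Leftrightarrow Y$ denotes a description of shape (e). Rows 36–46, 51 and 52 are the 13 exceptional bigraphs.

| # | $G$ | $G^*$ |
|---|---|---|
| 1 | $X\otimes Y$ | SD, $Y\otimes X$ |
| 2 | $X\times X$, $X\ne\mathsf A_1$ | SD |
| 3 | $\mathbb Z^2/L(r,p;d,n)$ with $r\ge2$, $d,n\ge1$, both $rd$ and $pd+n$ even, $(p,d,n)\ne(1,1,1),(1,2,2)$ | SD, $\mathbb Z^2/L(r,q;n,d)$ |
| 4 | $\mathcal T(\mathsf A_m,\eta_0,2k)$ | $\mathcal P(\mathsf A_{2k},h,h,m)$ |
| 5 | $\mathcal T(\mathsf A_m,\eta_{1/2},2n-1)$ | $\mathcal P(\mathsf A_{2n-1},\text{loop},\text{loop},m+1)$ |
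| 6 | $\mathcal T(\mathsf D_m,\sigma,2k)$ | $\mathcal P(\mathsf A_k,\text{fork},1,m)$ |
| 7 | $\mathcal T(\mathsf D_m,z,2k)$ | $\mathcal P(\mathsf A_k,1,1,m)$ |
| 8 | $\mathcal T(\mathsf D_{2m},\tau,2k)$ | $\mathcal P(\mathsf A_{2k},\text{fork},h,m)$ |
| 9 | $\mathcal T(\mathsf D_{2m-1},\tau,2n-1)$ | $\mathcal P(\mathsf A_{2n-1},\text{fork},\text{loop},m)$ |
| 10 | $\mathcal T(\mathsf D_{2m},\sigma\tau,2k)$ | $\mathcal P(\mathsf A_{2k},1,h,m)$ |
| 11 | $\mathcal T(\mathsf D_{2m-1},\sigma\tau,2n-1)$ | $\mathcal P(\mathsf A_{2n-1},1,\text{loop},m)$ |
| 12 | $\mathcal T(\mathsf D_2,(1234),2k)$ | $\mathsf A_{4k}\to\mathsf A_k$ |
| 13 | $\mathcal T(\mathsf D_2,(123),2k)$ | $\mathsf A_{3k}\to\mathsf A_k^2$ |
| 14 | $\mathcal T(\mathsf E_6,(12),2k)$ | $\mathsf A_{2k}^2\to\mathsf A_k^3$ |
| 15 | $\mathcal T(\mathsf E_6,(123),2k)$ | $\mathsf A_{3k}^2\to\mathsf A_k$ |
| 16 | $\mathcal T(\mathsf E_7,\theta,2k)$ | $\mathsf A_{2k}^3\to\mathsf A_k^2$ |
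| 17 | $\mathcal K(r,p;m,n)$ | SD, $\mathcal K(r,q;n,m)$ |
| 18 | $\mathcal K(r,p;1,n)$, $r\ge2$ | $\mathcal K(r,q;n,1)$ |
| 19 | $\mathcal K(r,p;1,1)$, $p\ge2$ | SD, $\mathcal K(r,q;1,1)$ |
| 20 | $\mathcal P(\mathsf A_{2m},\eta_0,h,n)$ | SD |
| 21 | $\mathcal P(\mathsf A_2,\eta_0,h,n)$ | $\mathsf D_{2n}\to\mathsf A_n$ |
| 22 | $\mathcal P(\mathsf A_m,\eta_0,1,n)$ | $\mathcal P(\mathsf D_{2n},\tau,\tau',m)$ |
| 23 | $\mathcal P(\mathsf D_m,\sigma,\sigma,n)$ | $\mathcal P(\mathsf D_n,\text{fork},z,m)$ |
| 24 | $\mathcal P(\mathsf D_m,\sigma,\sigma',n)$ | SD |
| 25 | $\mathcal P(\mathsf D_m,\sigma,z,n)$ | SD |
| 26 | $\mathcal P(\mathsf D_{2m},\sigma,\tau,n)$ | SD |
| 27 | $\mathcal P(\mathsf D_m,z,z,n)$ | SD |
| 28 | $\mathcal P(\mathsf D_{2m},z,\tau,n)$ | SD |
| 29 | $\mathcal P(\mathsf D_{2m},\tau,\tau,n)$ | $\mathcal P(\mathsf A_n,\text{fork},\eta_0,m)$ |
| 30 | $\mathcal P(\mathsf D_2,(12),(13),n)$ | $\mathsf D_{3n}\to\mathsf D_n^2$ |
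| 31 | $\mathcal P(\mathsf D_2,(12),(13)(24),n)$ | $\mathsf D_{4n}\to\mathsf D_n$ |
| 32 | $\mathcal P(\mathsf D_2,(12)(34),(13)(24),n)$ | $\mathsf A_{2n}\Leftrightarrow\mathsf D_n$ |
| 33 | $\mathcal P(\mathsf E_6,(12),(12),n)$ | $\mathsf D_n^3\to\mathsf A_n^2$ |
| 34 | $\mathcal P(\mathsf E_6,(12),(13),n)$ | $\mathsf D_{3n}^2\to\mathsf D_n$ |
| 35 | $\mathcal P(\mathsf E_7,\theta,\theta,n)$ | $\mathsf D_n^2\to\mathsf A_n^3$ |
| 36 | $\mathcal E$ | SD |
| 37 | $\mathsf E_6\to\mathsf A_3$ | SD |
| 38 | $\mathsf E_7\to\mathsf D_3$ | SD |
| 39 | $\mathsf D_4\to\mathsf D_1$ | SD |
| 40 | $\mathsf D_2\to\mathsf A_1$ | SD |
| 41 | $\mathsf D_3\to\mathsf D_1^2$ | $\mathsf D_4\Leftrightarrow\mathsf D_4$ |
| 42 | $\mathsf D_3^2\to\mathsf D_1$ | $\mathsf E_7\Leftrightarrow\mathsf E_7$ |
| 43 | $\mathsf E_7\to\mathsf D_4^2$ | SD |
| 44 | $\mathsf E_7^2\to\mathsf D_4$ | SD |
| 45 | $\mathsf E_6\to\mathsf D_2^2$ | SD |
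| 46 | $\mathsf E_6^2\to\mathsf D_2$ | SD |
| 47 | $\mathcal P(\mathsf D_{2m},\text{fork},\tau,n)$ | SD |
| 48 | $\mathcal P(\mathsf D_m,\text{fork},\sigma,n)$ | SD |
| 49 | $\mathcal P(\mathsf E_7,\text{fork},\theta,n)$ | $\mathsf D_{2n}^3\to\mathsf D_n^2$ |
| 50 | $\mathcal P(\mathsf E_6,\text{fork},(12),n)$ | $\mathsf D_{2n}^2\to\mathsf D_n^3$ |
| 51 | $\mathsf E_7^3\to\mathsf E_6^2$ | SD |
| 52 | $\mathsf E_7^2\to\mathsf E_6^3$ | SD |
| 53 | $\mathcal P(\mathsf A_{2m-1},\eta_0,\text{loop},n)$ | SD |

We exclude $\mathsf A_1$ from row 2 because $\mathsf A_1\times\mathsf A_1\cong\mathsf A_1\otimes\mathsf A_1$. The arXiv version of [GP3] counts this bigraph in both of the first two families.

## 7. Proof of the classification

### 7.1. Shapes (a)–(d)

**Proposition 7.1.** *An affine $\boxtimes$ affine $ADE$ bigraph of shape (a), (b), (c) or (d) is, respectively, a toric bigraph, a tensor product, a path bigraph, or of the form $X^i\to Y^j$.*

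*Proof.* A simple edge of the shape carries an isomorphism, so we may identify the components along any tree of simple edges. In (b) nothing else remains. In (a), the last edge of the cycle contributes an automorphism $\eta$, and the one-node case is Lemma 4.3. In (c), the caps are given by Lemmas 4.1 and 4.3. In (d), the multiple edge carries a restriction of index 2, 3 or 4. ∎

### 7.2. Shape (e) on both sides

**Proposition 7.2.** *If $G$ and $G^*$ both have shape (e), then $G$ is toric, a twist, a pseudo twist $\mathcal K(r,p;1,1)$, or $\mathcal E$.*

*Proof.* Let $X,Y$ be the red components and $X',Y'$ the blue ones, and let $M$ be the binding from $X$ to $Y$. Scale $\nu$ to have minimum 1. It then restricts to the marks on all four components. Neither shape has loops, so the intersection of a red and a blue component is a parity class of each.

*Step 1: the four components are isomorphic.* Here are the marks on the two parity classes of each diagram, with exponents denoting multiplicities.

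| $\mathsf A_k$ | $\mathsf D_{2k}$ | $\mathsf D_{2k+1}$ | $\mathsf E_6$ | $\mathsf E_7$ | $\mathsf E_8$ |
|---|---|---|---|---|---|
| $1^k$ | $1^4\,2^{k-1}$ | $1^2\,2^k$ | $1^3\,3$ | $1^2\,2\ 3^2$ | $1\ 3^2\,4\ 5$ |
| $1^k$ | $2^k$ | $1^2\,2^k$ | $2^3$ | $2^2\,4$ | $2^2\,4\ 6$ |

One class determines the diagram, except that $1^4$ occurs in both $\mathsf D_2$ and $\mathsf A_4$, and $2^3$ occurs in both $\mathsf E_6$ and $\mathsf D_6$. Up to renaming and duality, there are therefore two cases to exclude.

Suppose $X=\mathsf D_2$ and $X'=\mathsf A_4$. Their other classes force $Y'=\mathsf D_2$ and then $Y=\mathsf A_4$. Take two leaves $x,x'$ of $X$ at distance 2 in $X'$. Then $Mx-Mx'$ is a difference of two distinct vertices of $Y$, and $A$ kills it. But $\mathsf A_4$ has no twins.

Suppose $X=\mathsf E_6$ and $X'=\mathsf D_6$. Their other classes force $Y'=\mathsf E_6$ and $Y=\mathsf D_6$. The $Ms_i$ are then $e_1,e_3,e_5$ in some order, and $A^2-1$ must send each of them to $Mo$. But $(A^2-1)e_1=2e_1+e_3$, whereas $(A^2-1)e_3=e_1+e_3+e_5$.

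*Step 2: finding $M$.* Identify $Y$ with $X$. If $X$ is a cycle, then $M$ is a sum of two automorphisms by Lemma 4.2, so $G$ is toric. Otherwise every special vertex $s$ is a leaf of its blue component, so $Ms$ is a single vertex of mark 2. By Lemma 2.1, these vertices determine $M$.

- For $\mathsf E_8$ there are two choices of $Ms$. They give the twist and $\mathcal E$.
- For $\mathsf E_6$ and $\mathsf E_7$, the special vertices of $X$ lie in one blue component, so their images are distinct and of equal parity. The images are therefore $t_1,t_2,t_3$ or $t,t'$. After an automorphism of $Y$ we have $M=A$, which is the twist.
- For $\mathsf D_k$, arrange that $Me_0^+=e_c$ with $0<c\le k/2$. Vertices of mark 2 have no twins, so $Me_0^-=e_c$ as well. Now (2.1) gives (5.2), so $G=\mathcal K(r,p;d,1)$. By (5.1), its dual has shape (e) only if $d=1$. ∎

### 7.3. Comparison with the list

*Proof of Theorem 1.3.* The entries of the list are affine $\boxtimes$ affine by §4.4. We show that the table is complete, that its right column is correct, and that it has no repetitions.

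**Completeness.** For every $G$, Proposition 7.1 or 7.2 applies to $G$ or to $G^*$. So it suffices to find the bigraphs of these propositions in one of the two columns.

For toric bigraphs, we run through the conjugacy classes of §2.2. The identity gives row 1. Nontrivial rotations give row 3 and the twists of cycles. The other classes give rows 4–16.

For path bigraphs, we run through the pairs of caps. The two tables below give the row for $X=\mathsf A_k$ and $X=\mathsf D_k$, with a star for the right column.

| $\mathsf A_k$ | fork | $1$ | $h$ | loop | $\eta_c$ |
|---|---|---|---|---|---|
| fork | 1 | 6\* | 8\* | 9\* | 29\* |
| $1$ | | 7\* | 10\* | 11\* | 22 |
| $h$ | | | 4\* | none | 20, 21 |
| loop | | | | 5\* | 53 |
| $\eta_c$ | | | | | 17, 18 |

| $\mathsf D_k$ | fork | $\sigma$ | $z$ | $\tau$ |
|---|---|---|---|---|
| fork | 1 | 48 | 23\* | 47 |
| $\sigma$ | | 23, 24, 30 | 25, 31 | 26 |
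| $z$ | | | 27, 32 | 28 |
| $\tau$ | | | | 29, 22\* |

The caps $h$ and loop require opposite parities of $k$. A pair of reflections is conjugate to a unique $(\eta_0,\eta_c)$ with $0\le c\le k/2$. In the second table, a cell lists all relative positions of two conjugacy classes; rows 30–32 are the extra positions in $S_4$. For $\mathsf E_6$ we get rows 1, 33, 34, 50, for $\mathsf E_7$ rows 1, 35, 49, and for $\mathsf E_8$ row 1.

In shape (d), the restrictions of Section 4 give the following rows.

- Index 2: 14\*, 16\*, 33\*, 35\*, 49\*, 50\*, 51, 52.
- Index 3: 13\*, 15\*, 30\*, 34\*, 41–46.
- Index 4: 12\*, 21\*, 31\*, 37–40.

Shape (b) lies in row 1. The remaining bigraphs of Proposition 7.2 lie in rows 2, 19 and 36.

**Duals.** Rows 1–3 and 17–19 were treated in Section 5. By Proposition 7.2, $\mathcal E^*$ is either $\mathcal E$ or the twist. The twist is self-dual, so $\mathcal E^*\cong\mathcal E$.

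For the other toric and path bigraphs, Lemma 5.3 gives the description of $G^*$ from the orbits on $X$. For example, in row 26 the orbits are the four leaves, the $m-1$ pairs $\{e_j,e_{2m-j}\}$, and $\{e_m\}$. Each contains a fixed point of $\sigma$. So the dual is a chain $\mathsf D_{4n},\mathsf D_{2n},\dots,\mathsf D_{2n},\mathsf D_n$, which is $\mathcal P(\mathsf D_{2n},\sigma,\tau,m)$.

Row 32 asserts only a description. In the other rows, the description obtained identifies $G^*$ by Proposition 7.1, with two exceptions. One is a cell of the $\mathsf D_k$ table with several entries, and the other is the pair $\mathsf D_4\to\mathsf D_1$, $\mathsf D_4\to\mathsf A_2$. In both cases the candidates have duals of different shapes, so $G^{**}=G$ selects the stated one.

Twelve bigraphs remain, in rows 37–46, 51 and 52. All other bigraphs of shapes (a)–(d) have now been paired with their duals. So the dual of one of the twelve is again among them, or has shape (e).

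The blue components of $X^i\to Y^j$ come from those of the restriction by attaching a tail of length $i-1$ at each vertex of $X$, and of length $j-1$ at each vertex of $Y$. By Section 4, the restrictions that receive tails have the following blue components, named here as finite Dynkin diagrams.

| Restriction | Leaves in $X$ | Leaves in $Y$ |
|---|---|---|
| $\mathsf E_7\to\mathsf E_6$ | three $A_3$ | two $A_3$ |
| $\mathsf E_6\to\mathsf D_2$ | two $D_4$ | one $D_4$ |
| $\mathsf E_7\to\mathsf D_4$ | two $A_5$ | one $A_5$ |
| $\mathsf D_3\to\mathsf D_1$ | two $A_5$ | none |

Rows 37–40 are read directly from Proposition 4.4. We find two blue components $\mathsf D_4$ in row 41 and two blue components $\mathsf E_7$ in row 42. None of the twelve has these as its red components, so those two duals have shape (e).

In each of the other ten rows, the blue components form the same multiset as the red ones. This multiset distinguishes the bigraph among the twelve, and by (4.1) it rules out shape (e). So these ten are self-dual.

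**No repetitions.** If a bigraph occurs twice, then so does its dual. It is thus enough to consider shapes (a)–(d), and bigraphs of shape (e) with dual of shape (e).

In shapes (a)–(d), the enumeration above met each isomorphism class once, by Lemmas 5.1 and 5.2 and Section 4. The bigraphs of the second kind lie in rows 1–3, 19 and 36. Those whose components are cycles are toric, so Lemma 5.1 and the exclusions in rows 2 and 3 separate them. The others are separated by $X$ and by the $\operatorname{Aut}Y$-orbit of $Ms$ for special $s$. ∎
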